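\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\Ebar}{\overline{E}}
\newcommand{\Tbar}{\underline{T}}
\newcommand{\C}{\mathbb C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[The tetrablock and dilation up to similarity]
{The tetrablock and dilation up to similarity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a tetrablock contraction with commuting fundamental operators
which is not similar to any triple having a normal dilation. We also show
that three is the least dimension in which dilation fails.
\end{abstract}

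\maketitle

\section{Introduction}

The language of this paper is that of Arveson \cite{Arv}.

Let $K\subset\C^m$ be compact and polynomially convex, and let $\Tbar$ be an
$m$-tuple of commuting bounded operators on a Hilbert space $\mathcal H$.
Then $K$ is a spectral set for $\Tbar$ if
\begin{equation}\label{vN}
\|f(\Tbar)\|\le \|f\|_{\infty}=\sup_{x\in K}\|f(x)\|
\end{equation}
for all scalar polynomials $f$. It is a complete spectral set if \eqref{vN}
holds for matrix valued polynomials of every order. A normal dilation of
$\Tbar$ is a commuting tuple $\underline N$ of normal operators on a larger
space, with joint spectrum in the distinguished boundary of $K$, such that
$f(\Tbar)=P_{\mathcal H}f(\underline N)|_{\mathcal H}$ for all polynomials
$f$. By Arveson's theorem, one exists exactly when $K$ is a complete
spectral set. By a theorem of Paulsen \cite{Pau84}, $\Tbar$ is
\emph{similar} to a tuple with a normal dilation exactly when the matricial
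form of \eqref{vN} holds up to a constant factor.

Whether a spectral set has to be a complete spectral set depends on $K$.
\begin{enumerate}
\item The answer is yes for the disc \cite{SzN}, the annulus \cite{Ag85},
the bidisc \cite{Ando} and the symmetrized bidisc \cite{AY}.
\item It is no for the tridisc \cite{Par} and, in general, for planar
domains with two holes \cite{AHR,DM}.
\item Mandal and Ray \cite{MR} have recently shown that it is no for the
closure of the tetrablock
\[
E=\{(Z_{11},Z_{22},\det Z): Z=Z^{t}\in M_2,\ \|Z\|<1\}.
\]
Pal and Tomar \cite{PT} then did the same for the pentablock and the
hexablock.
\end{enumerate}

Operator theory on $E$ was begun by Bhattacharyya \cite{Bh}. To a triple
$(A,B,P)$ having $\Ebar$ as a spectral set, called a tetrablock
contraction, he attached two fundamental operators $F_1$ and $F_2$. His
main theorem produces a normal dilation provided that
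\begin{equation}\label{hyp}
[F_1,F_2]=0\quad\text{and}\quad [F_1,F_1^*]=[F_2,F_2^*].
\end{equation}
Pal \cite{Pal} proposed a triple with no dilation. Ball and Sau \cite{BS}
found that the condition used to rule out a dilation is not necessary, and
a dilation of that triple was written down in \cite{BhB}. The question was
settled in \cite{MR}, where the existence of a counterexample, consisting
of matrices of unspecified size, is deduced from the theory of operator
spaces. Those matrices are nilpotent. By Cauchy's estimates and Paulsen's
theorem they are therefore similar to a triple which does dilate.

This leaves open whether the theorem of \cite{Bh} holds without
\eqref{hyp} once a similarity is allowed, and whether the first half of
\eqref{hyp} is enough by itself. We answer both questions in the negative.
The results are these.
\begin{enumerate}
\item There is a tetrablock contraction $(A,B,0)$ for which the matricial
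inequality fails with every constant. Thus it is not similar to any triple
with a normal dilation. Its fundamental operators commute, and
$[F_1,F_1^*]-[F_2,F_2^*]$ is compact and as small in norm as we please. It
can be chosen to satisfy \eqref{vN} for matrix polynomials of any
prescribed order (Theorem \ref{main}).
\item Let $\kappa_n$ be the least number such that
$\|f(\Tbar)\|\le\kappa_n\|f\|_\infty$ for all tetrablock contractions
$\Tbar$ and all matrix polynomials $f$ of degree at most $n$. Then
\[
c\,n^{1/4}\le\kappa_n\le C\,n^{1/2}\log(n+1)
\]
with absolute constants $c,C>0$ (Corollary \ref{growth}). We have not
determined the exact order of growth.
\item There is an explicit tetrablock contraction on $\C^3$ with no normal
dilation, and there is none in lower dimension (Theorem \ref{three}).
\end{enumerate}

The operators in (1) are of Foguel--Hankel type. This form, with
non-commuting coefficients in the Hankel entry, is taken from Pisier's
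polynomially bounded operator which is not similar to a contraction
\cite{Pis}; see also \cite{DP}. The use of random matrices, paired with
their complex conjugates, to make a completely bounded norm large is also
known; see \cite{JP}. On the disc such a construction can give \eqref{vN}
only with a constant greater than one, and our task is to reach the
constant one. What makes this possible is that the Hardy space of the
tetrablock, modulo the third co-ordinate, is a space on the ball of $\C^2$
whose norm is stronger than the Hardy norm by a quarter of a derivative.
This surplus absorbs the Hankel entry.

\section{Preliminaries}

From now on $\|f\|_\infty$ is the supremum over $\Ebar$. We write
$X\lesssim Y$ if $X\le CY$ for an absolute constant $C$, and $X\asymp Y$ if
also $Y\lesssim X$. In particular, these constants never depend on the
order of a matrix.

By \cite{AWY}, the set $\Ebar$ is polynomially convex and consists of the
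points $(Z_{11},Z_{22},\det Z)$ with $Z$ a symmetric contraction. Every
polynomial attains its maximum modulus over $\Ebar$ on the distinguished
boundary
\begin{equation}\label{bE}
bE=\{x: x_1=\overline{x}_2x_3,\ |x_3|=1,\ |x_2|\le1\}.
\end{equation}

\begin{defn}
A commuting triple $\Tbar$ is $d$-contractive if
$\|f(\Tbar)\|\le\|f\|_\infty$ for every polynomial $f$ with values in
$M_d$.
\end{defn}

The $1$-contractive triples are the tetrablock contractions
\cite[Lemma 3.3]{Bh}, and a $d$-contractive triple is $1$-contractive. The
fundamental operators of $(A,B,P)$ are the solutions, on the closed range
of $D_P=(I-P^*P)^{1/2}$, of
\[
A-B^*P=D_PF_1D_P,\qquad B-A^*P=D_PF_2D_P .
\]
If $P=0$, they are simply $F_1=A$ and $F_2=B$.

Let $\cF_d$ be the set of $M_d$ valued polynomials $f$ such that
$\re f=(f+f^*)/2$ is positive definite at each point of $\Ebar$. Since
$\Ebar$ is closed under complex conjugation, $\cF_d$ is closed under
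$f\mapsto\check f$, where $\check f(x)=f(\overline x)^*$. The following
criterion is standard.

\begin{lem}\label{positive}
If $\Tbar$ is a commuting triple and $\re f(\Tbar)\ge0$ for all
$f\in\cF_d$, then $\Tbar$ is $d$-contractive.
\end{lem}

\begin{proof}
If $\|g\|_\infty<1$, then $I-\lambda g\in\cF_d$ for $|\lambda|=1$, so
$g(\Tbar)$ has numerical radius at most $1$ and norm at most $2$. Hence
$f\mapsto f(\Tbar)$ extends to a continuous homomorphism on the uniform
closure of the $M_d$ valued polynomials. The extension still preserves
positivity of real parts. Apply it to $(I+g)(I-g)^{-1}$. With
$Y=g(\Tbar)$, we obtain $(I-Y^*)^{-1}(I-Y^*Y)(I-Y)^{-1}\ge0$, that is,
$\|Y\|\le1$.
\end{proof}

For a finite family of operators put
\[
\|(C_j)\|_{rc}=\max\Big\{\Big\|\sum C_j^*C_j\Big\|^{1/2},\
\Big\|\sum C_jC_j^*\Big\|^{1/2}\Big\}.
\]
We need a special case of the results in \cite[Sections 7 and 9]{HT}.

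\begin{thm}[Haagerup, Thorbj{\o}rnsen]\label{HT}
Let $X^{(N)}_1,\dots,X^{(N)}_J$ be independent $N\times N$ matrices from
the Gaussian unitary ensemble, with entries of variance $1/N$. Let
$\ell_1,\dots,\ell_J$ be the creation operators on the full Fock space over
$\C^J$. For fixed square matrices $C_1,\dots,C_J$, almost surely
\[
\lim_{N\to\infty}\Big\|\sum C_j\otimes X_j^{(N)}\Big\|
=\Big\|\sum C_j\otimes(\ell_j+\ell_j^*)\Big\|.
\]
\end{thm}

\begin{cor}\label{random}
Given $J$ and $D$, there are an $N$ and self-adjoint
$X_1,\dots,X_J\in M_N$ with $\frac1N\operatorname{Tr}X_j^2\ge\frac12$ such
that
\[
\Big\|\sum C_j\otimes X_j\Big\|\le3\,\|(C_j)\|_{rc}
\]
for all operators $C_1,\dots,C_J$ of rank at most $D$ on any Hilbert space.
\end{cor}

\begin{proof}
The ranges of all the $C_j$ and $C_j^*$ span a space of dimension at most
$2JD$, so it is enough to treat $C_j\in M_{2JD}$. The $\ell_j$ are
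isometries with orthogonal ranges. Hence the limit in Theorem \ref{HT} is
at most $2\|(C_j)\|_{rc}$. Take a finite $\frac15$-net in the unit sphere
of $\|\cdot\|_{rc}$. Almost surely, for large $N$, the linear map
$(C_j)\mapsto\sum C_j\otimes X_j^{(N)}$ is bounded by $\frac{12}5$ on the
net, and so has norm at most $3$. Also
$\frac1N\operatorname{Tr}(X_j^{(N)})^2\to1$ almost surely.
\end{proof}

\section{The smallest tetrablock contraction without a dilation}

The example of this section is of the type introduced by Parrott
\cite{Par}, as are those of \cite{MR}. The bounds on derivatives in the
proof appear in \cite[Section 3]{MR}.

\begin{thm}\label{three}
Every tetrablock contraction on a space of dimension at most two has a
normal dilation. The matrices
\[
A=\frac15\begin{pmatrix}0&0&0\\2&0&0\\0&0&0\end{pmatrix},\quad
B=\frac15\begin{pmatrix}0&0&0\\0&0&0\\4&0&0\end{pmatrix},\quad
P=\frac15\begin{pmatrix}0&0&0\\3&0&0\\0&0&0\end{pmatrix}
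\]
form a tetrablock contraction which has none.
\end{thm}

\begin{proof}
The first statement is known: a contractive unital homomorphism from a
uniform algebra into $M_2$ is completely contractive \cite{Ag90,Pau92}.

Any product of two of $A,B,P$ is zero. So for $f$ holomorphic near $\Ebar$
we have $f(A,B,P)=f(0)I+c_1A+c_2B+c_3P$, where $c_i=\partial_if(0)$.
Suppose that $f(0)=0$ and $\|f\|_\infty\le1$. The Schwarz lemma on the
discs $\lambda\mapsto(\lambda,\alpha\lambda,\alpha\lambda^2)$,
$|\alpha|=1$, and $\lambda\mapsto(0,0,\lambda)$ gives $|c_1|+|c_2|\le1$ and
$|c_3|\le1$. With $s=|c_1|$,
\[
25\,\|f(A,B,P)\|^2=|2c_1+3c_3|^2+16|c_2|^2\le(2s+3)^2+16(1-s)^2\le25,
\]
because the last function of $s$ is convex and equals $25$ at $0$ and $1$.
If $p$ is a polynomial with $\|p\|_\infty<1$, apply this to
$f=\varphi\circ p$, where $\varphi$ is an automorphism of the disc taking
$p(0)$ to $0$. Von Neumann's inequality for $\varphi^{-1}$ then gives
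$\|p(A,B,P)\|\le1$.

Suppose $(N_1,N_2,N_3)$ were a normal dilation. Let $\xi_0,\xi_1,\xi_2$ be
the standard basis of $\C^3$ and put $Y=N_3-N_1N_2$. On $bE$ we have
$|x_1|=|x_2|$ and $|x_3-x_1x_2|=1-|x_2|^2$, so that
$|x_2|^2+(1+|x_1|^2)|x_3-x_1x_2|^2\le1$ there. By the spectral theorem,
\[
\|N_2\xi_0\|^2+\|Y\xi_0\|^2+\|N_1Y\xi_0\|^2\le1 .
\]
The projections of $N_2\xi_0$ and $Y\xi_0$ on $\C^3$ are $\frac45\xi_2$ and
$\frac35\xi_1$, and their squared norms already add up to $1$. Hence
$Y\xi_0=\frac35\xi_1$ and $N_1\xi_1=0$. As $N_1$ is normal, $N_1^*\xi_1=0$.
This contradicts
$\langle N_1\xi_0,\xi_1\rangle=\langle A\xi_0,\xi_1\rangle=\frac25$.
\end{proof}

\section{A matricial inequality for all tetrablock contractions}

Here we prove an inequality which needs no assumption on the fundamental
operators. For $y\in\C^3$ put
\[
Z(y)=\begin{pmatrix}y_1+iy_2&iy_3\\ iy_3&y_1-iy_2\end{pmatrix},\qquad
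\pi(y)=(y_1+iy_2,\ y_1-iy_2,\ y_1^2+y_2^2+y_3^2),
\]
and let $\Omega=\{y:\|Z(y)\|<1\}$. Then $\pi(\overline\Omega)=\Ebar$. The
distinguished boundary $\Sigma$ of $\Omega$ consists of those $\zeta$ for
which $Z(\zeta)$ is unitary. The maps $Z\mapsto UZU^t$, with $U$ unitary,
act transitively on it. Let $\tau$ be the invariant probability measure.
We use two classical facts from \cite{Hua}. Under $\tau$, the eigenvalues
$e^{i\alpha},e^{i\alpha'}$ of $Z(\zeta)$ have density proportional to
$|e^{i\alpha}-e^{i\alpha'}|$. For every polynomial $\varphi$,
\begin{equation}\label{hua}
\varphi(y)=\int_\Sigma\varphi(\zeta)\det\big(I-Z(y)Z(\zeta)^*\big)^{-3/2}
\,d\tau(\zeta),\qquad y\in\Omega .
\end{equation}

\begin{thm}\label{upper}
If $\Tbar$ is a tetrablock contraction and $f$ is a matrix polynomial of
degree at most $n$, where $n\ge1$, then
$\|f(\Tbar)\|\lesssim n^{1/2}\log(n+1)\,\|f\|_\infty$.
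\end{thm}

\begin{proof}
Put $r=1-\frac1{2n}$ and $\rho=r^{-1/2}$. Let $\mathcal A$ be the algebra
of holomorphic functions on $r^{-1}\Omega$ which are even in $y_3$. The
polynomials in $\mathcal A$ are exactly the $p\circ\pi$, and they
approximate each member of $\mathcal A$ uniformly on $\overline\Omega$. So
$p\circ\pi\mapsto p(\Tbar)$ extends to a homomorphism
$\psi\mapsto\widehat\psi$ of $\mathcal A$ with
$\|\widehat\psi\|\le\sup_\Omega|\psi|$.

We first show that for finitely many $\psi_j\in\mathcal A$,
\begin{equation}\label{khin}
\|(\widehat\psi_j)\|_{rc}^2\lesssim
\log(n+1)\,\sup_{\rho\Omega}\sum|\psi_j|^2 .
\end{equation}
Let $\psi=\sum\epsilon_j\psi_j$ with independent random signs. Averaging
$\widehat\psi^*\widehat\psi$ and $\widehat\psi\widehat\psi^*$ shows that
the left side is at most $\mathbb E\sup_\Omega|\psi|^2$. Each point of
$\Omega$ is the centre of a translate of $(\rho-1)\Omega$ lying in
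$\rho\Omega$. Hence for $p\ge2$, the number $\sup_\Omega|\psi|^p$ is at
most $(\rho/(\rho-1))^6\le(4n)^6$ times the mean of $|\psi|^p$ over
$\rho\Omega$. By Khintchine's inequality,
\[
\mathbb E\sup_\Omega|\psi|^2\lesssim
(4n)^{12/p}\,p\,\sup_{\rho\Omega}\sum|\psi_j|^2 .
\]
The choice $p=2+\log n$ gives \eqref{khin}.

Next we factor the kernel in \eqref{hua} inside $\mathcal A$. For
$\zeta\in\Sigma$ and $y\in r^{-1}\Omega$ put
\[
\theta_\zeta(y)=\det\big(I-rZ(y)Z(\zeta)^*\big)^{-1/4},\qquad
\eta_\zeta(y)=\theta_\zeta(y_1,y_2,-y_3).
\]
The determinant is a product of two numbers in the right half plane. So
$\theta_\zeta$ and $\eta_\zeta$ have arguments in $(-\pi/4,\pi/4)$, and
$|\theta_\zeta+\eta_\zeta|\ge\max\{|\theta_\zeta|,|\eta_\zeta|\}$. Thus
\[
a_\zeta=(\theta_\zeta+\eta_\zeta)^3\quad\text{and}\quad
b_\zeta=\frac{\theta_\zeta^6+\eta_\zeta^6}{2a_\zeta}
\]
belong to $\mathcal A$, and
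$|a_\zeta|^2+|b_\zeta|^2\lesssim|\theta_\zeta|^6+|\eta_\zeta|^6$.

Apply the maximum principle to the $L^2(\tau)$ valued function
$y\mapsto(\theta_\zeta(y)^3)_{\zeta}$ and use transitivity. It follows that
the maximum of $\int|\theta_\zeta(y)|^6d\tau$ over $\rho\overline\Omega$ is
attained at $Z(y)=\rho I$. Write $m(\alpha)=|1-\sqrt r\,e^{i\alpha}|$.
Since $|e^{i\alpha}-e^{i\alpha'}|\lesssim m(\alpha)+m(\alpha')$, this
maximum is
\[
\lesssim\int_0^{2\pi}m(\alpha)^{-1/2}d\alpha
\int_0^{2\pi}m(\alpha')^{-3/2}d\alpha'\lesssim n^{1/2}.
\]
Applying \eqref{khin} to Riemann sums, we find that
$\int\widehat a_\zeta\widehat a_\zeta^{\,*}d\tau$ and
$\int\widehat b_\zeta^{\,*}\widehat b_\zeta\,d\tau$ both have norm
$\lesssim n^{1/2}\log(n+1)$.

Finally let $\|f\|_\infty\le1$. The polynomial $\varphi(y)=f(\pi(y/r))$ has
degree at most $2n$. The maximum principle on complex lines through the
origin gives $\|\varphi\|\le r^{-2n}\le4$ on $\Sigma$. Use \eqref{hua} at
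the point $ry$ and average over the sign of $y_3$. The result is
$f\circ\pi=\int\varphi(\zeta)\,a_\zeta b_\zeta\,d\tau$. Hence
\[
\|f(\Tbar)\|=\Big\|\int\varphi(\zeta)\otimes
\widehat a_\zeta\widehat b_\zeta\,d\tau\Big\|
\le4\,\Big\|\int\widehat a_\zeta\widehat a_\zeta^{\,*}d\tau\Big\|^{1/2}
\Big\|\int\widehat b_\zeta^{\,*}\widehat b_\zeta\,d\tau\Big\|^{1/2},
\]
and the theorem follows.
\end{proof}

\section{A pair of weighted shifts}

The rest of the paper is devoted to the main construction. It is a
perturbation of a pair which does satisfy \eqref{hyp}, and we begin with
that pair.

Let $\mathbb B$ be the unit ball of $\C^2$ and $\sigma$ the normalized
measure on its boundary. For $z\in\overline{\mathbb B}$, the choice
$Z=zz^t$ shows that $(z_1^2,z_2^2,0)\in\Ebar$. \emph{We regard a polynomial
in $x$ as a function on $\overline{\mathbb B}$ by substituting
$x=(z_1^2,z_2^2,0)$.} Degrees always refer to the variables $x$.

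Let $\cP=\C[x_1,x_2]$ and let $\cP_n$ be the subspace of polynomials of
degree at most $n$. Write $h_k$ for the homogeneous part of $h$ of degree
$k$, and put
\[
h_{\le m}=\sum_{k\le m}h_k,\qquad Rh=\sum_k k\,h_k .
\]
For a polynomial $f$ in three variables, $f_k$ and $Rf$ refer to
$f(x_1,x_2,0)$. For a commuting pair $S=(S_1,S_2)$, we write $f(S)$ for
$f(S_1,S_2,0)$.

Let $\cQ$ be the completion of $\cP$ in the norm
\[
\|h\|_{\cQ}^2=\sum_kw_k\int|h_k|^2d\sigma,\qquad
w_k=\frac{(2k)!!}{(2k-1)!!}\asymp(k+1)^{1/2},
\]
where $0!!=(-1)!!=1$. The monomials are orthogonal, and for $a+b=k$,
\begin{equation}\label{monomial}
\|x_1^ax_2^b\|^2_{\cQ}=w_k\frac{(2a)!\,(2b)!}{(2k+1)!}
=\frac{(2a)!\,(2b)!}{(2k-1)!!\,(2k+1)!!}.
\end{equation}
For $j=(a,b)$ put $|j|=a+b$, $x^j=x_1^ax_2^b$ and
$e_j=x^j/\|x^j\|_{\cQ}$. Let $S_i$ be multiplication by $x_i$ on $\cQ$.

\begin{lem}\label{model}
The pair $S=(S_1,S_2)$ has the following properties.
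\begin{enumerate}
\item $[S_1,S_1^*]=[S_2,S_2^*]$.
\item There are polynomials $\widetilde e_j$ in three variables, of degree
$|j|$, such that $\widetilde e_j(x_1,x_2,0)=e_j$ and
$\sum_{|j|=k}|\widetilde e_j|^2\le2k+1$ on $\Ebar$.
\item $(S_1,S_2,0)$ has a normal dilation. In particular, $\re f(S)$ is
positive and invertible for each $f\in\cF_d$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{monomial},
\[
S_1e_{(a,b)}=\Big(\frac{(2a+1)(2a+2)}{(2k+1)(2k+3)}\Big)^{1/2}e_{(a+1,b)},
\]
and symmetrically for $S_2$. Both $S_1^*S_1-S_2^*S_2$ and
$S_1S_1^*-S_2S_2^*$ therefore multiply $e_{(a,b)}$ by $2(a-b)/(2k+1)$. This
is (1).

For $s$ in the unit sphere $\mathbb S$ of $\mathbb R^3$ put
$\omega=s_1+is_2$. Let $\mathsf P_k$ be the Legendre polynomial. For
$a\ge b$ and $k=a+b$ define
\[
Y_{(a,b)}=(-1)^b\Big((2k+1)\frac{(2b)!}{(2a)!}\Big)^{1/2}
\omega^{a-b}\,\mathsf P_k^{(a-b)}(s_3),\qquad
Y_{(b,a)}=\overline{Y_{(a,b)}}.
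\]
Up to sign, these are among the usual spherical harmonics of degree $k$.
They are orthonormal for normalized area measure, and the addition theorem
gives $\sum_{|j|=k}|Y_j|^2\le2k+1$. The derivative $\mathsf P_k^{(a-b)}$ is
even, of degree $2b$, with leading coefficient $(2k-1)!!/(2b)!$. As
$s_3^2=1-|\omega|^2$, it follows that for every $j=(a,b)$,
\[
Y_j=\sum_{l=0}^{\min(a,b)}c_{j,l}\,\omega^{a-l}\overline\omega^{\,b-l}
\quad\text{with}\quad c_{j,0}=\|x^j\|_{\cQ}^{-1}.
\]
Put $\widetilde e_j=\sum_lc_{j,l}\,x_1^{a-l}x_2^{b-l}x_3^l$. By \eqref{bE},
the map
$(\lambda,s)\mapsto(\lambda\omega,\lambda\overline\omega,\lambda^2)$ takes
$\mathbb T\times\mathbb S$ onto $bE$, and it turns $\widetilde e_j$ into
$\lambda^{|j|}Y_j$. So the inequality in (2) holds on $bE$. It extends to
$\Ebar$ by the maximum principle for linear combinations of the
$\widetilde e_j$.

Let $\nu$ be the image of normalized measure under this map, and let $H^2$
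be the closure of the polynomials in $L^2(\nu)$. The functions
$x_3^l\widetilde e_j$ are orthonormal, and they span all polynomials by
induction on the degree in $x_1,x_2$. Thus the $\widetilde e_j$ form an
orthonormal basis of $H^2\ominus x_3H^2$. Identify this space with $\cQ$ by
$\widetilde e_j\mapsto e_j$. The projection of a polynomial $p$ on it is
then $p(x_1,x_2,0)$. Hence the multiplications by the co-ordinates on
$L^2(\nu)$ are a normal dilation of $(S_1,S_2,0)$.
\end{proof}

We shall compare the form $\langle\re f(S)h,h\rangle$ with integrals over
the ball. Let $V$ be volume measure and $\varrho(z)=1-|z|^2$. For $s>-1$
let $v_s$ be the probability measure proportional to $\varrho^s\,dV$ on
$\mathbb B$. If $h\in\cP$ is homogeneous of degree $k$, then polar
co-ordinates give
\begin{equation}\label{moments}
\int|h|^2dv_s=\beta_k(s)\int|h|^2d\sigma,\qquad
\beta_k(s)=\frac{(2)_{2k}}{(3+s)_{2k}}\asymp(k+1)^{-1-s},
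\end{equation}
where $(\cdot)_m$ is the rising factorial. We also need the estimate of
Forelli and Rudin \cite[Proposition 1.4.10]{Rud}: for $s>-1$ and $c>0$,
\begin{equation}\label{FR}
\int_{\mathbb B}\frac{\varrho(\zeta)^s\,dV(\zeta)}
{|1-\langle z,\zeta\rangle|^{3+s+c}}\lesssim\varrho(z)^{-c}.
\end{equation}
Both will be used only for a few fixed values of $s$ and $c$. Put
$v=v_{1/4}$. Let $\Pi$ be the projection of $L^2(v)$ on the holomorphic
functions. Its kernel is $(1-\langle z,\zeta\rangle)^{-13/4}$.

For $f\in\cF_d$ and $\Phi:\mathbb B\to\C^d$, define
\[
\|\Phi\|_f^2=\int_{\mathbb B}\langle(\re f)\Phi,\Phi\rangle\,dv ,
\]
and let $\langle\cdot,\cdot\rangle_f$ be the corresponding inner product.
The first part of the next lemma is a weighted inequality of the kind
studied by Bekoll\'e and Bonami \cite{BB}. We prove it directly because the
constant must not depend on $f$ or $d$.

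\begin{lem}\label{ball}
Let $f\in\cF_d$.
\begin{enumerate}
\item $\|\Pi\Phi\|_f\lesssim\|\Phi\|_f$ for all $\Phi\in L^2(v;\C^d)$.
\item For $h\in\C^d\otimes\cP$ and $z\in\mathbb B$,
\[
\langle\re f(z)h(z),h(z)\rangle\lesssim
\varrho(z)^{-5/4}\,\|h+\tfrac89Rh\|_f^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Put $u=\re f$. For $\xi\in\C^d$ the function $\langle u\xi,\xi\rangle$ is
non-negative and pluriharmonic. Move $\zeta$ to the origin by an
automorphism of $\mathbb B$. Then $z$ goes to a point whose norm $\delta$
satisfies
$1-\delta^2=\varrho(z)\varrho(\zeta)/|1-\langle z,\zeta\rangle|^2$.
Harnack's inequality on a disc, with
$(1+\delta)/(1-\delta)\le4/(1-\delta^2)$, gives
\begin{equation}\label{harnack}
\|u(z)^{1/2}\xi\|\le
\frac{2\,|1-\langle z,\zeta\rangle|}{\sqrt{\varrho(z)\varrho(\zeta)}}\,
\|u(\zeta)^{1/2}\xi\| .
\end{equation}
Hence $\|u(z)^{1/2}\Pi\Phi(z)\|\le
\int k(z,\zeta)\|u(\zeta)^{1/2}\Phi(\zeta)\|\,dv(\zeta)$, where
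\[
k(z,\zeta)=2\,\varrho(z)^{-1/2}\varrho(\zeta)^{-1/2}
|1-\langle z,\zeta\rangle|^{-9/4}.
\]
This kernel is symmetric, and \eqref{FR} with $s=-\frac78$, $c=\frac18$
gives $\int k(z,\zeta)\varrho(\zeta)^{-5/8}dv(\zeta)\lesssim
\varrho(z)^{-5/8}$. Schur's test proves (1).

The coefficient of $\lambda^{m}$ in $(1-\lambda)^{-13/4}$ is $1+\frac49m$
times its coefficient in $(1-\lambda)^{-9/4}$, and $h_k$ has degree $m=2k$
in $z$. Therefore
\[
h(z)=\int\frac{(h+\frac89Rh)(\zeta)}{(1-\langle z,\zeta\rangle)^{9/4}}
\,dv(\zeta).
\]
By \eqref{harnack} and the Cauchy--Schwarz inequality,
\[
\|u(z)^{1/2}h(z)\|^2\le\frac4{\varrho(z)}\,\|h+\tfrac89Rh\|_f^2
\int\frac{dv(\zeta)}{\varrho(\zeta)|1-\langle z,\zeta\rangle|^{5/2}} .
\]
Now (2) follows from \eqref{FR} with $s=-\frac34$, $c=\frac14$.
\end{proof}

Put $q_k=\beta_k(\frac14)/w_k$. Then $q_k\asymp(k+1)^{-7/4}$ and
\[
\frac{q_{k+1}}{q_k}=\frac{(2k+1)(2k+3)}{(2k+\frac{13}4)(2k+\frac{17}4)},
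\quad\text{so that}\quad q_k-q_{k+1}\asymp(k+1)^{-11/4}.
\]
Fix $n\ge1$. Put $\mu_m=q_m-q_{m+1}$ for $0\le m<n$ and $\mu_n=q_n$. Thus
$q_k=\sum_{m=k}^n\mu_m$ for $k\le n$. Define
\begin{equation}\label{Lambda}
\Lambda=\sum_{m=0}^n(m+1)^2\mu_m\asymp n^{1/4},\qquad
r_m=\frac{(m+1)^2\mu_m}{\Lambda}.
\end{equation}
The $r_m$ are positive and add up to $1$. For $f\in\cF_d$ define a
non-negative quadratic form on $\C^d\otimes\cQ$ by
\[
\cE_f(h)=\sum_{m=0}^nr_m\,
\big\langle\re f(S)\,h_{\le m},h_{\le m}\big\rangle_{\cQ}.
\]

\begin{lem}\label{energy}
If $f\in\cF_d$ and $h,G\in\C^d\otimes\cP_n$, then
\begin{enumerate}
\item $\|h+\frac89Rh\|_f^2\lesssim\Lambda\,\cE_f(h)$,
\item $\big|\int\langle(Rf)h,G\rangle\,dv\big|^2\lesssim
\Lambda\,\cE_f(h)\,\|G\|_f^2$.
\end{enumerate}
\end{lem}

\begin{proof}
By Lemma \ref{model} we may put $\Theta=(\re f(S))^{1/2}$. For $k<l$,
orthogonality of homogeneous polynomials of different degrees gives
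\begin{align*}
\langle\Theta h_k,\Theta G_l\rangle_{\cQ}
&=\tfrac12\,w_l\int\langle f_{l-k}h_k,G_l\rangle\,d\sigma,\\
\langle h_k,G_l\rangle_f
&=\tfrac12\,\beta_l(\tfrac14)\int\langle f_{l-k}h_k,G_l\rangle\,d\sigma .
\end{align*}
For $k=l$ the same holds with $\re f_0$ in place of $\frac12f_0$. So
$\langle h_k,G_l\rangle_f=
q_{\max(k,l)}\langle\Theta h_k,\Theta G_l\rangle_{\cQ}$ for all $k,l$.
Consequently, for every $G\in\C^d\otimes\cP_n$,
\begin{equation}\label{layers}
\|G\|_f^2=\sum_{m=0}^n\mu_m\|\Theta G_{\le m}\|^2 .
\end{equation}

Put $y_m=\Theta h_{\le m}$ and
$W_m=\sum_{k<m}y_k=\sum_{k<m}(m-k)\Theta h_k$. By definition,
\begin{equation}\label{ysum}
\sum_{m=0}^n(m+1)^2\mu_m\|y_m\|^2=\Lambda\,\cE_f(h).
\end{equation}
The Cauchy--Schwarz inequality gives
$\|W_m\|^2\le2\sqrt m\sum_{k<m}\sqrt{k+1}\,\|y_k\|^2$. For $k<n$ we have
$\sum_{m=k+1}^n\mu_m\sqrt m\lesssim(k+1)^{-5/4}$. Hence
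\begin{equation}\label{Wsum}
\sum_{m=0}^n\mu_m\|W_m\|^2\lesssim\sum_{k<n}(k+1)^{-3/4}\|y_k\|^2
\lesssim\Lambda\,\cE_f(h).
\end{equation}
Since $\Theta(h+\frac89Rh)_{\le m}=y_m+\frac89(my_m-W_m)$, part (1) follows
from \eqref{layers}, \eqref{ysum} and \eqref{Wsum}.

For (2), expand into homogeneous parts and sum by parts:
\begin{align*}
\int\langle(Rf)h,G\rangle\,dv
&=2\sum_{k<l\le n}(l-k)\,q_l\,\langle\Theta h_k,\Theta G_l\rangle
=2\sum_{l=0}^nq_l\,\langle W_l,\Theta G_l\rangle\\
&=2\sum_{m=0}^n\mu_m\langle W_m,\Theta G_{\le m}\rangle
-2\sum_{m=0}^{n-1}q_{m+1}\langle y_m,\Theta G_{\le m}\rangle .
\end{align*}
Here $q_{m+1}\lesssim(m+1)\mu_m$. Apply the Cauchy--Schwarz inequality to
each sum and use \eqref{layers}, \eqref{ysum} and \eqref{Wsum} again.
\end{proof}

\section{Hankel operators}

This section contains the estimate on which contractivity of the example
rests. Keep $n$ fixed and let $0<t\le1$. Let $\cM$ be the space $\cQ$ with
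the equivalent norm
\[
\|h\|_{\cM}^2=\|h\|_{\cQ}^2+t\sum_{m=0}^nr_m\|h_{\le m}\|_{\cQ}^2
=\sum_kp_k\|h_k\|^2_{\cQ}.
\]
The numbers $p_k$ decrease from $p_0=1+t$, and $p_k=1$ for $k>n$. Let
$U=(U_1,U_2)$ be the multiplications by $x_1$ and $x_2$ on $\cM$. Because
$(fh)_{\le m}=(fh_{\le m})_{\le m}$, for $f\in\cF_d$ we have
\begin{equation}\label{room}
\langle\re f(U)h,h\rangle_{\cM}
=\langle\re f(S)h,h\rangle_{\cQ}+t\,\cE_f(h)\ \ge\ t\,\cE_f(h).
\end{equation}
The equality also shows that $\re f(U)$ is positive and invertible.

From now on $j$ runs over the $J=\dim\cP_n$ indices with $|j|\le n$. The
monomials $\phi_j=(w_{|j|}/\beta_{|j|}(1))^{1/2}e_j$ are orthonormal in
$L^2(v_1)$. Define linear functionals on $\cP$ by
\[
L_j(h)=\int h\,\overline{\phi_j}\,\varrho\,dv .
\]
Then $L_j$ vanishes on all monomials other than $x^j$. By \eqref{moments},
with $k=|j|$,
\begin{equation}\label{Lj}
L_j(e_j)\asymp\frac{\beta_k(5/4)}{\sqrt{w_k\,\beta_k(1)}}\asymp(k+1)^{-3/2}.
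\end{equation}
Define the Hankel operator $H_j$ on $\cM$ by
$\langle H_jx^{\alpha},x^{\alpha'}\rangle_{\cM}=L_j(x^{\alpha+\alpha'})$.
It is self-adjoint and vanishes on $\cP_n^\perp$, so its rank is at most
$J$. It satisfies
\begin{equation}\label{hankel}
H_jU_i=U_i^*H_j,\qquad i=1,2 .
\end{equation}
For an $M_d$ valued polynomial $f$ put
\[
\delta_j(f)=(I_d\otimes H_j)\,(Rf)(U).
\]
This operator has rank at most $dJ$, and $\delta_j(f)^*=\delta_j(\check f)$
by \eqref{hankel}.

\begin{thm}\label{key}
There is an absolute constant $C_0$ such that, for all $f\in\cF_d$ and all
vectors $h$ and $g^j$ $(|j|\le n)$ in $\C^d\otimes\cM$,
\[
\Big|\sum_j\langle\delta_j(f)h,g^j\rangle_{\cM}\Big|
\le C_0\,\Lambda\,\cE_f(h)^{1/2}\Big(\sum_j\cE_{\check f}(g^j)\Big)^{1/2}.
\]
\end{thm}

\begin{proof}
Neither side changes if the parts of degree greater than $n$ are removed
from the vectors. So assume that they lie in $\C^d\otimes\cP_n$. Put
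\[
\Phi(z)=\varrho(z)\sum_j\phi_j(z)\,g^j(\overline z),\qquad G=\Pi\Phi .
\]
By rotation invariance in each variable,
$\Pi(\varrho\,x^j\overline x^{\alpha})$ is a multiple of $x^{j-\alpha}$ if
$j-\alpha$ has non-negative entries, and is zero otherwise. Hence
$G\in\C^d\otimes\cP_n$. The definition of $H_j$, and the fact that $(Rf)h$
is holomorphic, give
\[
\sum_j\langle\delta_j(f)h,g^j\rangle_{\cM}
=\int\langle(Rf)h,\Phi\rangle\,dv=\int\langle(Rf)h,G\rangle\,dv .
\]
By part (2) of Lemma \ref{energy} and part (1) of Lemma \ref{ball}, the
square of the modulus of this number is
$\lesssim\Lambda\,\cE_f(h)\|\Phi\|_f^2$.

It remains to estimate $\|\Phi\|_f$. For fixed $z\in\mathbb B$ consider the
polynomial $g^{[z]}=\sum_j\phi_j(z)g^j\in\C^d\otimes\cP_n$. Then
$\Phi(z)=\varrho(z)g^{[z]}(\overline z)$ and
$\re f(z)=\re\check f(\overline z)$. Apply part (2) of Lemma \ref{ball} to
$\check f$ at the point $\overline z$, and then part (1) of Lemma
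\ref{energy}. We get
\[
\langle\re f(z)\Phi(z),\Phi(z)\rangle\lesssim
\varrho(z)^{3/4}\,\Lambda\,\cE_{\check f}(g^{[z]}).
\]
Now $\varrho^{3/4}dv$ is a constant multiple of $dv_1$, the $\phi_j$ are
orthonormal in $L^2(v_1)$, and $\cE_{\check f}$ is a Hermitian quadratic
form. So integration gives
$\|\Phi\|_f^2\lesssim\Lambda\sum_j\cE_{\check f}(g^j)$, as required.
\end{proof}

\section{Dilation up to similarity}

We first construct, for each degree $n$, a triple for which the matricial
inequality fails by a factor of order $n^{1/4}$. The main theorem is then
obtained by taking a direct sum.

\begin{thm}\label{block}
Let $d,n\ge1$ and $0<t\le1$. Let $X_j\in M_N$, $|j|\le n$, be given by
Corollary \ref{random} with $D=dJ$, and put $\gamma=t/(3C_0\Lambda)$. On
$(\cM\otimes\C^N)\oplus(\cM\otimes\C^N)$ define
\[
T_i=\begin{pmatrix}U_i^*\otimes I&\gamma\sum_jH_jU_i\otimes X_j\\[1mm]
0&U_i\otimes I\end{pmatrix},\qquad i=1,2 .
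\]
Then
\begin{enumerate}
\item $\Tbar=(T_1,T_2,0)$ is a $d$-contractive commuting triple,
\item $[T_1,T_1^*]-[T_2,T_2^*]$ has finite rank and norm at most $32t$,
\item some non-zero matrix polynomial $f$ of degree at most $n$ satisfies
$\|f(\Tbar)\|\gtrsim t\,n^{1/4}\|f\|_\infty$.
\end{enumerate}
\end{thm}

{\em Proof of (1)}: By \eqref{hankel}, $T_1$ and $T_2$ commute, and for
every matrix polynomial $f$,
\begin{equation}\label{calculus}
f(\Tbar)=\begin{pmatrix}\check f(U)^*\otimes I&
\gamma\sum_j\delta_j(f)\otimes X_j\\[1mm]0&f(U)\otimes I\end{pmatrix}.
\end{equation}
Let $f\in\cF_d$. Put $\Delta=\re f(U)$, $\Delta_*=\re\check f(U)$ and
\[
C_j=\Delta_*^{-1/2}\,\delta_j(f)\,\Delta^{-1/2}.
\]
Theorem \ref{key} and \eqref{room} give
\[
\Big|\sum_j\langle C_jh,g^j\rangle\Big|\le
\frac{C_0\Lambda}{t}\,\|h\|\Big(\sum_j\|g^j\|^2\Big)^{1/2},
\]
which says that $\|\sum C_j^*C_j\|^{1/2}\le C_0\Lambda/t$. Replacing $f$ by
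$\check f$ replaces $C_j$ by $C_j^*$. Hence
$\|(C_j)\|_{rc}\le C_0\Lambda/t$. Each $C_j$ has rank at most $dJ$, so by
Corollary \ref{random} the operator $Y=\gamma\sum C_j\otimes X_j$ is a
contraction. With $W=(\Delta_*^{1/2}\otimes I)\oplus(\Delta^{1/2}\otimes I)$,
formula \eqref{calculus} gives
\[
\re f(\Tbar)=W\begin{pmatrix}I&Y/2\\ Y^*/2&I\end{pmatrix}W\ \ge\ 0 .
\]
By Lemma \ref{positive}, $\Tbar$ is $d$-contractive.

\medskip

{\em Proof of (2)}: The scalar polynomial $f=2+x_i$ lies in $\cF_1$. It
satisfies $\check f=f$ and $\cE_f(h)\le3\|h\|_{\cM}^2$, and
$\delta_j(f)=H_jU_i$ is self-adjoint. Theorem \ref{key} gives
$\|(H_jU_i)_j\|_{rc}\le3C_0\Lambda$. By Corollary \ref{random}, the corner
of $T_i$ has norm at most $3t$. It has finite rank.

Identify $\cM$ with $\cQ$ by the unitary $h\mapsto\sum\sqrt{p_k}\,h_k$.
Then $U_i$ acts in degree $k$ as $(p_{k+1}/p_k)^{1/2}S_i$. So $U_i-S_i$ has
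finite rank and norm at most $t$. Thus $T_i$ differs from
$T_i^0=(S_i^*\otimes I)\oplus(S_i\otimes I)$ by an operator of finite rank
and norm at most $4t$. All these operators are contractions, so
$[T_i,T_i^*]-[T_i^0,T_i^{0*}]$ has finite rank and norm at most $16t$. By
Lemma \ref{model}, $[T_1^0,T_1^{0*}]=[T_2^0,T_2^{0*}]$, and (2) follows.

\medskip

{\em Proof of (3)}: Let $\overline{X_j}$ be the entrywise conjugate of
$X_j$, and take
\[
f=\sum_{|j|\le n}\widetilde e_j\,\overline{X_j}.
\]
Corollary \ref{random} for scalar coefficients and Lemma \ref{model} give
\[
\|f\|_\infty\le3\Big(\sum_{k=0}^n(2k+1)\Big)^{1/2}=3(n+1).
\]
The corner of $f(\Tbar)$ is
$\gamma\sum_{j,j'}\overline{X_{j'}}\otimes\delta_j(\widetilde e_{j'})
\otimes X_j$. Compress its middle factor to the constant function $1$. We
have $\|1\|_{\cM}^2\le2$ and
$\langle\delta_j(\widetilde e_{j'})1,1\rangle_{\cM}=|j'|\,L_j(e_{j'})$,
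which is zero unless $j=j'$. Hence
\[
\|f(\Tbar)\|\ge\frac\gamma2\,
\Big\|\sum_j|j|\,L_j(e_j)\,\overline{X_j}\otimes X_j\Big\| .
\]
Let $\xi=N^{-1/2}\sum_l\xi_l\otimes\xi_l$, where $(\xi_l)$ is the standard
basis of $\C^N$. Then
$\langle(\overline{X_j}\otimes X_j)\xi,\xi\rangle
=\frac1N\operatorname{Tr}X_j^2\ge\frac12$. There are $k+1$ indices with
$|j|=k$. So \eqref{Lj} and \eqref{Lambda} give
\[
\|f(\Tbar)\|\gtrsim\gamma\sum_{k=1}^nk\,(k+1)^{-1/2}
\gtrsim\frac{t\,n^{3/2}}{\Lambda}\gtrsim t\,n^{5/4}
\gtrsim t\,n^{1/4}\|f\|_\infty .
\]
\qed

\begin{thm}\label{main}
Let $d\ge1$ and $\varepsilon>0$. There is a tetrablock contraction
$(A,B,0)$ on a separable Hilbert space such that
\begin{enumerate}
\item it is $d$-contractive,
\item its fundamental operators commute, and $[F_1,F_1^*]-[F_2,F_2^*]$ is
compact with norm less than $\varepsilon$,
\item there is no constant $C$ for which $\|f(A,B,0)\|\le C\|f\|_\infty$
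holds for all matrix polynomials $f$.
\end{enumerate}
In particular, no triple similar to $(A,B,0)$ has a normal dilation.
\end{thm}

\begin{proof}
Choose $0<t_0\le1$ with $32t_0<\varepsilon$. For $m=1,2,\dots$ take the
triple of Theorem \ref{block} with $t=t_0/m$ and $n=m^8$, and let $(A,B,0)$
be the direct sum of these triples. It is $d$-contractive because each
summand is. Its fundamental operators are $A$ and $B$, which commute. The
operator in (2) is a direct sum of finite rank operators of norms at most
$32t_0/m$, so it is compact and has norm less than $\varepsilon$. The
$m$-th summand shows that a constant as in (3) would have to satisfy
$C\gtrsim t_0m$ for every $m$, which is impossible.

Finally, if $(WAW^{-1},WBW^{-1},0)$ had a normal dilation for some
invertible $W$, then $C=\|W\|\,\|W^{-1}\|$ would be such a constant.
\end{proof}

\begin{cor}\label{growth}
For all $n\ge1$,
\[
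n^{1/4}\lesssim\kappa_n\lesssim n^{1/2}\log(n+1).
\]
The lower bound is already given by tetrablock contractions $(A,B,0)$ in
which $A$ and $B$ are nilpotent matrices.
\end{cor}

\begin{proof}
The upper bound is Theorem \ref{upper}. The lower bound is Theorem
\ref{block} with $d=t=1$. In that theorem the subspaces
$(\cP_n\oplus\cM)\otimes\C^N$ and $(0\oplus\cP_n^\perp)\otimes\C^N$ are
invariant. The compression of $\Tbar$ to their difference
$(\cP_n\oplus\cP_n)\otimes\C^N$ is therefore a tetrablock contraction, and
it consists of nilpotent matrices. This space contains the vectors used in
the proof of part (3), so the same lower bound holds for the compression.
\end{proof}

\end{document}
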